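# Intersections of SLE paths via a truncated martingale

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Miller and Wu on the Hausdorff dimension of the intersection of two flow lines of the Gaussian free field. We deduce their formulas for the double points and cut points of chordal $\mathrm{SLE}_{\kappa'}$, $\kappa'>4$. The lower bound comes from optional stopping for an explicit one-point martingale. After a truncation, the energy integral is bounded by a deterministic change of variables. The proof uses neither a two-point probability estimate nor Liouville quantum gravity.

## 1 Introduction

### 1.1 Overview

The Schramm–Loewner evolution $\mathrm{SLE}_{\kappa'}$ touches itself when $\kappa'>4$ and fills space when $\kappa'\ge8$ [RS05]. The dimensions of its double points and cut points were predicted in [DS89, Dup04]. Miller and Wu [MW17] established them by computing the dimension of the intersection of two flow lines of the Gaussian free field (GFF). Their lower bound rests on a two-point estimate for "perfect points", which requires auxiliary flow lines at every scale, Radon–Nikodym bounds and a boundary hitting exponent.

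Gwynne, Holden and Miller [GHM20a, GHM20b] found other derivations. These are brief once one has the mating-of-trees theory of Liouville quantum gravity [DMS21] and an almost sure KPZ theorem, where the work then lies. Zhan [Zha18, Zha20] obtained sharp one-point asymptotics for related events.

The proof below starts from the basic properties of flow lines, as [MW17] does. Its other ingredients are one Itô computation, the Koebe and Beurling estimates, and the fact that a Bessel process of dimension less than two hits zero.

### 1.2 Main results

We always take $\kappa\in(0,4)$ and $\kappa'=16/\kappa$, and $\dim$ denotes Hausdorff dimension. The following are Theorems 1.1, 1.2 and 1.5 of [MW17].

**Theorem 1.1.** *The set $\mathcal D$ of double points of a chordal $\mathrm{SLE}_{\kappa'}$ almost surely satisfies*
$$\dim\mathcal D=\begin{cases}2-\dfrac{(12-\kappa')(4+\kappa')}{8\kappa'},&4<\kappa'<8,\\[2mm] 1+\dfrac2{\kappa'},&\kappa'\ge8.\end{cases}\tag{1.1}$$

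**Theorem 1.2.** *Let $\eta'$ be a chordal $\mathrm{SLE}_{\kappa'}$ and let $\mathcal K=\{\eta'(t):t>0,\ \eta'(0,t)\cap\eta'(t,\infty)=\emptyset\}$. Almost surely, $\dim\mathcal K=3-3\kappa'/8$ if $4<\kappa'<8$, and $\mathcal K=\emptyset$ if $\kappa'\ge8$.*

**Theorem 1.3.** *Let $h$ be a GFF on $\mathbf H$ with piecewise constant boundary data. Let $\eta_1,\eta_2$ be flow lines of $h$ from $0$ whose angles differ by $\theta\in(0,\frac{\kappa\pi}{4-\kappa})$. Put*
$$\rho=\frac\theta\pi\Big(2-\frac\kappa2\Big)-2,\qquad A=\frac1{2\kappa}\Big(\rho+\frac\kappa2+2\Big)\Big(\rho-\frac\kappa2+6\Big),\qquad d=2-A.$$
*Almost surely, $\dim(\eta_1\cap\eta_2\cap U)=d$ for every open $U\subseteq\mathbf H$ which meets $\eta_1\cap\eta_2$.*

The statement in [MW17] is the case $U=\mathbf H$. Their separate theorem on the intersection of one path with the boundary is neither used nor reproved here.

We now describe the lower bound. The two paths visit their common points in the same order. At such a visit, the one-point martingale of a point $w$ equals $\Upsilon^{-A}S^b$ with $b>1$. Here $\Upsilon$ is half the conformal radius of $w$, and $S$ is the sine of the argument of its image $x+iy$ under the centred Loewner map. The distance from $w$ to the tip is at least $\Upsilon/2$. So the expected $s$-potential of the future intersection points, evaluated at the tip, is controlled by
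$$\int\Upsilon^{-A-s}S^b\,dw=\iint\Upsilon^{d-s}S^b\,\frac{dx\,dy}{y^2}.$$
We discard $w$ as soon as $\Upsilon^L>Ky$, for suitable constants $K,L$. The integral is then bounded by a constant for every $s<d$, whatever the shape of the paths. Any exponent $L$ will do for this purpose, so a crude estimate shows that little mass is discarded.

Several ingredients come from earlier work. The martingales are those of [SW05], and one-path versions are used in [VL12, MW17]. Two-parameter stopping times, and growing two paths at adapted speeds, appear in [Zha18, Zha19]. Applying the Markov property at the first of two points goes back to [Bef08, LW13], and the integral of the one-point martingale is central to [LS11]. Truncated second moments are a standard device; see [Law07] for SLE. The final zero–one argument and the pairs of flow lines used in Section 4 are taken from [MW17, MS16c]. What we add is the deterministic energy bound, together with the balancing lemma (Lemma 3.1), which replaces the usual separation estimates.

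### Outline

Section 2 states the facts we quote and constructs the martingales. Section 3 proves Theorem 1.3, and Section 4 proves Theorems 1.1 and 1.2.

## 2 Preliminaries

We write $f\lesssim g$ if $f\le Cg$ for a constant $C$. The range of $\theta$ in Theorem 1.3 corresponds to $\rho\in(-2,\frac\kappa2-2)$. In particular $\rho<0$ and $0<A<2$.

### 2.1 SLE and the GFF

An $\mathrm{SLE}_\kappa(\underline\rho)$ is the Loewner chain driven by the solution of
$$dW=\sqrt\kappa\,dB+\sum_i\frac{\rho_i\,du}{W-V^i},\qquad dV^i=\frac{2\,du}{V^i-W}.\tag{2.1}$$
These equations hold in integrated form through collisions, up to the continuation threshold [MS16a, Section 2].

Let $\lambda=\pi/\sqrt\kappa$ and $\chi=2/\sqrt\kappa-\sqrt\kappa/2$, so that $\theta\chi=\lambda(\rho+2)$. A flow line of angle $\vartheta$ is a flow line of $h+\vartheta\chi$. By adding a constant to $h$, we may give $\eta_1$ angle $0$ and $\eta_2$ angle $-\theta$. We use the following facts from [MS16a, Theorems 1.1–1.3 and 1.5, Sections 3 and 5–7].

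**(F1)** The flow line of $h$ from $0$ is a simple continuous $\mathrm{SLE}_\kappa(\underline\rho)$ path, locally determined by $h$. The boundary value of $h$ at $x$ is $\operatorname{sign}(x)\lambda(1+\bar\rho)$, where $\bar\rho$ is the total weight between $0$ and $x$. The path avoids intervals on which $\bar\rho\ge\frac\kappa2-2$. If the weight at $0^+$ lies in $(-2,\frac\kappa2-2)$, it hits $(0,\infty)$ at arbitrarily small times.

**(F2)** Let $U\subset\mathbf H$ be bounded and open, and contain a half-disc about $0$. If two sets of boundary data agree near $\partial U\cap\mathbf R$, then the two laws of $(\eta_1,\eta_2)$, with each path stopped on leaving $U$, are equivalent.

**(F3)** The path $\eta_1$ stays to the left of $\eta_2$. Given either path, the other is an $\mathrm{SLE}_\kappa(\underline\rho)$ in the complementary components on its side, with weight $\rho$ along the given path. In particular, the paths visit their common points in the same order.

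Times are now pairs $t=(t_1,t_2)$, ordered coordinatewise. We call $t$ a *meeting time* if $\eta_1(t_1)=\eta_2(t_2)$. By (F3), the meeting times form a closed, totally ordered set.

Let $H_t$ be the unbounded component of $\mathbf H\setminus(\eta_1[0,t_1]\cup\eta_2[0,t_2])$. Let $g_t:H_t\to\mathbf H$ be the conformal map with $g_t(z)-z\to0$ at $\infty$. Let $(\mathcal F_t)$ be the completed right-continuous filtration of the two paths. A *stopping pair* is a random $T\in[0,\infty]^2$ with $\{T\le t\}\in\mathcal F_t$ for all $t$. It is *finite* if both coordinates are.

**(F4)** Given $\mathcal F_T$, on the event that $T$ is finite, $h\circ g_T^{-1}-\chi\arg(g_T^{-1})'$ is a GFF with piecewise constant boundary data. The values on the images of the left and right sides of $\eta_1$ are $-\lambda$ and $\lambda$. For $\eta_2$ they are $\theta\chi-\lambda$ and $\theta\chi+\lambda$. Elsewhere they are inherited from $h$. If neither path has ended or had its tip cut off from $\infty$, the images of their remainders are the flow lines of this field with angles $0$ and $-\theta$.

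For deterministic $T$, this is in [MS16a, Proposition 6.1 and Section 7]. We recall the routine extension to stopping pairs. If $t\le t'$ are close, the Beurling estimate shows that $g_t$ maps the added arcs into small half-discs. Hence $g_{t'}\circ g_t^{-1}$ is uniformly close to the identity [Law05, Corollary 3.44], and the maps and boundary data vary continuously with $t$. The statement about the field follows by approximating $T$ from above by dyadic pairs. Applied at the stopping pairs obtained by growing one path from $T$, it gives the coupling property which characterizes flow lines [MS16a, Theorems 1.2 and 2.4].

The *standard pair* has boundary data $-\lambda$ on $\mathbf R_-$ and $\lambda(3+\rho)$ on $\mathbf R_+$. Its law is scale invariant, and both paths run to $\infty$ without returning to $\mathbf R$. **We work with the standard pair until the last step of Section 3.**

Let $W^1_t\le V_t\le W^2_t$ be the images under $g_t$ of the tip of $\eta_1$, the last meeting point up to time $t$ (seen from between the paths), and the tip of $\eta_2$. Thus $W^j_t=V_t$ exactly when the tip of $\eta_j$ lies on the part of the other path drawn so far.

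A *move* from a stopping pair grows one path up to a stopping time while the other stays fixed. We time each move by its own half-plane capacity clock $u$. By (F4), the moving tip solves (2.1), with weight $\rho$ at $V$ and weight $2$ at the other tip.

### 2.2 Estimates for conformal maps

For $z\in H_t$ define
$$Y_t=\operatorname{Im}g_t(z),\qquad\Upsilon_t=\frac{Y_t}{|g_t'(z)|},\qquad S^j_t=\frac{Y_t}{|g_t(z)-W^j_t|},\qquad S^V_t=\frac{Y_t}{|g_t(z)-V_t|},$$
and put $\Phi_t=S^1_tS^2_t(S^V_t)^{\rho/2}$. These are continuous in $t$. Since $S^V\ge S^1\wedge S^2$ and $-2<\rho<0$,
$$S^1S^2\le\Phi\le(S^1\wedge S^2)^{1+\rho/2}\le1.\tag{2.2}$$
During a move of $\eta_j$, Loewner's equation gives
$$d(Y^2)=-4(S^j)^2\,du,\qquad d\log\Upsilon=2(S^j)^2\,d\log Y.\tag{2.3}$$
So $Y$ and $\Upsilon$ decrease in each time coordinate. By Koebe's theorem,
$$\tfrac12\operatorname{dist}(z,\partial H_t)\le\Upsilon_t\le2\operatorname{dist}(z,\partial H_t).\tag{2.4}$$
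For $r<\operatorname{Im}z$, let $\tau_r=(\tau^1_r,\tau^2_r)$ be the pair of hitting times of $\overline{B(z,r)}$. When $z\in H_t$, (2.4) gives
$$t\le\tau_r\ \Rightarrow\ \Upsilon_t\ge r/2,\qquad\qquad t_j\ge\tau_r^j\text{ for some }j\ \Rightarrow\ \Upsilon_t\le2r.\tag{2.5}$$

At a meeting time the three marked points coincide. We then call them $W_t$, and write $S_t$ for the common sine. The part of $\partial H_t$ left of the tip lies in $\eta_1\cup\mathbf R$, and the part right of it lies in $\eta_2\cup\mathbf R$. Each has harmonic measure at least $S_t/\pi$ from $z$. The Beurling estimate therefore gives
$$S_t\lesssim\big(\Upsilon_t/\operatorname{dist}(z,\eta_j\cup\mathbf R)\big)^{1/2},\qquad j=1,2.\tag{2.6}$$

### 2.3 Martingales

Put $q=(2\rho+12-\kappa)/\kappa$, which exceeds $1$. For $0<p\le q$ define
$$M^{(p)}_t=\Phi_t^{\,p}\,\Upsilon_t^{-a(p)}\,Y_t^{-\beta(p)},\qquad a(p)=\frac{p(\kappa p+2\kappa-8)}8,\qquad\beta(p)=\frac{\kappa p(q-p)}4.$$
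Set $M^{(p)}_t=0$ if $t$ is not finite or $z\notin H_t$. We have $a(q)=A$ and $\beta(q)=0$, and we write
$$M_t=M_t(z)=M^{(q)}_t=\Phi_t^{\,q}\,\Upsilon_t^{-A}.$$
At a meeting time,
$$M_t=\Upsilon_t^{-A}S_t^b,\qquad\text{where}\quad b=q\Big(2+\frac\rho2\Big)>1\quad\text{and}\quad\frac b2-A=\frac{q(4-\kappa)}8>0.\tag{2.7}$$

**Lemma 2.1.** *During any move, $M^{(p)}$ is a local martingale until $z$ is swallowed. Hence it is a nonnegative supermartingale along any sequence of moves.*

*Proof.* Let $W$ be the moving tip and $V^i$ the two force points. Put $Z=g(z)-W$, $Z_i=g(z)-V^i$ and $S=Y/|Z|$. By (2.1), $d\log Z_i=2\,du/(Z(W-V^i))$. The force point terms therefore cancel in
$$d\Big(\log Z+\sum_i\frac{\rho_i}2\log Z_i\Big)=\Big(2-\frac\kappa2\Big)\frac{du}{Z^2}-\frac{\sqrt\kappa}Z\,dB.$$
The real part of the quantity in parentheses on the left is $(2+\frac\rho2)\log Y-\log\Phi$. We also have
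$$\operatorname{Re}\frac1{Z^2}=\frac{1-2S^2}{|Z|^2},\qquad\Big(\operatorname{Re}\frac1Z\Big)^2=\frac{1-S^2}{|Z|^2},\qquad d\log Y=-\frac{2\,du}{|Z|^2}.$$
By (2.3) and Itô's formula, the drift of $M^{(p)}$ is $M^{(p)}|Z|^{-2}$ times
$$-p(4+\rho)-p\Big(2-\frac\kappa2\Big)(1-2S^2)+\frac{\kappa p^2}2(1-S^2)+4a(p)S^2+2\beta(p).$$
This vanishes identically in $S$. ∎

**Lemma 2.2.** *For $r<\operatorname{Im}z$, the formula $d\mathbf P^\star_r=(M_{\tau_r}/M_0)\,d\mathbf P$ defines a probability measure. For stopping pairs $T,T'$ and $E\in\mathcal F_T$,*
$$M_0\,\mathbf P^\star_r[E,\ T\le\tau_r]=\mathbf E[M_T;\ E,\ T\le\tau_r],\tag{2.8}$$
$$\mathbf E[M_{T'};\ E,\ T\le T']\le\mathbf E[M_T;\ E].\tag{2.9}$$

*Proof.* On the event $\{T\le\tau_r\}\in\mathcal F_T$, move $\eta_1$ to $\tau^1_r$ and then move $\eta_2$ to $\tau^2_r$. Throughout, $M\le(r/2)^{-A}$, so $M$ is a bounded martingale during each move.

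Suppose that a move of $\eta_j$ swallows $z$ or lasts forever. We claim that $\liminf S^j=0$ at its end. Otherwise the first equation of (2.3) shows that $Y$ reaches $0$ in finite time. The second then gives $\Upsilon\to0$, contradicting (2.5). By (2.2), the limit of $M$ is thus $0$, in agreement with our convention.

It follows that $\mathbf E[M_{\tau_r}\mid\mathcal F_T]=M_T$ on $\{T\le\tau_r\}$. This proves the first claim and (2.8).

Since $E\cap\{T\le T'\}\in\mathcal F_{T'}$, two applications of (2.8) give
$$\mathbf E[M_{T'};E,\ T\le T'\le\tau_r]=M_0\mathbf P_r^\star[E,\ T\le T'\le\tau_r]\le M_0\mathbf P_r^\star[E,\ T\le\tau_r]\le\mathbf E[M_T;E].$$
If $M_{T'}>0$, then $T'\le\tau_r$ for all small $r$. Letting $r\downarrow0$ gives (2.9). ∎

## 3 The intersection of flow lines

Throughout this section, $z$ denotes a point with $0<\operatorname{Im}z\le1$, so that $Y\le1$.

### 3.1 Balancing the two paths

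The martingales are informative when neither $S^1$ nor $S^2$ is small. By (2.3), growing a path whose sine is small hardly changes $\Upsilon$. We can therefore restore both sines at little cost.

**Lemma 3.1.** *Let $\phi:(0,1]\to(0,\infty)$ be continuous and let $r<R<\operatorname{Im}z$. There is a stopping pair $\sigma\ge\tau_R$ with the following properties.*

*(i) If $\sigma$ is finite, it is reached from $\tau_R$ in finitely many moves, $z\in H_\sigma$, and $S^1_\sigma\wedge S^2_\sigma\ge\phi(Y_\sigma)$.*

*(ii) If $\tau_r$ is finite and $z\in H_{\tau_r}$, there is $t\le\tau_r$ such that either $t=\sigma$ or $\Upsilon_t\le2r$, and*
$$\Upsilon_t\ge\frac R2\exp\Big(-8\int_{Y_t}^1\phi(y)^2\,\frac{dy}y\Big).\tag{3.1}$$

*Proof.* Start at $\tau_R$. If $S^1\wedge S^2\ge\phi(Y)$, stop and call the current pair $\sigma$. Otherwise take the least $j$ with $S^j<\phi(Y)$, move $\eta_j$ until $S^j=2\phi(Y)$, and repeat. Put $\sigma=(\infty,\infty)$ if $\tau_R$ is not finite, if $z$ is swallowed, or if the procedure never stops. Then (i) holds.

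The moving path always has $S^j\le2\phi(Y)$. So (2.3) and (2.5) give (3.1) at every time visited by the procedure.

In case (ii), the functions $S^j/\phi(Y)$ are uniformly continuous on the rectangle $[0,\tau_r]$. Each completed move changes one of them by at least $1$, so only finitely many moves fit in the rectangle. Hence the procedure either stops in the rectangle, or reaches a time $t\le\tau_r$ with $t_j=\tau^j_r$ for some $j$. In the latter case $\Upsilon_t\le2r$. ∎

### 3.2 The upper bound

**Proposition 3.2.** *For the standard pair, $\dim(\eta_1\cap\eta_2)\le d$ almost surely.*

*Proof.* Fix $p<q$ with $a(p)>0$, and put $c=\beta(p)/(2p)>0$. For small $r$, apply Lemma 3.1 with $\phi(y)=y^c$ and $R=5e^{4/c}r$.

Suppose that both paths enter the open ball $B(z,r)$. Then $\tau_r$ is finite. Also $z\in H_{\tau_r}$, because the paths continue in $\overline{H_{\tau_r}}$. The right side of (3.1) exceeds $2r$, so $\sigma$ is finite. By (2.2) and (2.5),
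$$M^{(p)}_\sigma\ge Y_\sigma^{2pc-\beta(p)}\,\Upsilon_\sigma^{-a(p)}\ge(2R)^{-a(p)}.$$
Lemma 2.1 and Fatou's lemma give $\mathbf E[M^{(p)}_\sigma]\le M^{(p)}_0$. Therefore
$$\mathbf P[\text{both paths enter }B(z,r)]\lesssim r^{a(p)},$$
locally uniformly in $z$. A compact subset of $\{0<\operatorname{Im}z\le1\}$ is covered by $O(r^{-2})$ such balls. So its intersection with $\eta_1\cap\eta_2$ has dimension at most $2-a(p)$. Let $p\uparrow q$ and use scale invariance. ∎

### 3.3 The lower bound

Write $a=a(q/2)$ and $\beta=\beta(q/2)$. Then $a<A$ and $\beta>0$. Put
$$L=\frac{A-a+1}\beta,\qquad Q=[0,1]\times[\tfrac12,1].$$
Given $K\ge1$, say that $z$ is *good at time $t$* if $t$ is finite, $z\in H_t$, and
$$\Upsilon_{t'}(z)^L\le K\,Y_{t'}(z)\qquad\text{for all }t'\le t.$$
For $z\in Q$ and $\epsilon\in(0,\frac14)$, let $T_z$ be the first meeting time $t$ with $t_j\ge\tau^j_\epsilon$ for some $j$. If there is none, put $T_z=(\infty,\infty)$. Each $T_z$ is a stopping pair, and any two of them are comparable. Define
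$$f_\epsilon(z)=M_{T_z}(z)\,\mathbf 1\{z\text{ is good at }T_z\},\qquad\mu_\epsilon(dz)=f_\epsilon(z)\mathbf 1_Q(z)\,dz.$$

**Proposition 3.3.** *For $K$ large enough and $s\in(0,d)$, the following hold uniformly in $\epsilon$ and in $z\in Q$:*
$$\mathbf E\iint\frac{\mu_\epsilon(dz)\,\mu_\epsilon(dw)}{(|z-w|+\epsilon)^s}\lesssim1,\tag{3.2}$$
$$\mathbf E[f_\epsilon(z)]\gtrsim1.\tag{3.3}$$

We begin with the energy bound, which holds for every $K$.

*Proof of (3.2).* By symmetry it suffices to consider pairs with $T_z\le T_w$. For such a pair, $f_\epsilon(w)>0$ implies that $w$ is good at $T_z$. So (2.9), applied at the point $w$, gives
$$\mathbf E[f_\epsilon(z)f_\epsilon(w);\ T_z\le T_w]\le\mathbf E\big[f_\epsilon(z)\,M_{T_z}(w);\ w\text{ is good at }T_z\big].$$

Fix $z$, and suppose that $T=T_z$ is finite. The paths up to $T$ come within $\epsilon$ of $z$, so $\Upsilon_T(w)\le2(|z-w|+\epsilon)$ by (2.4). Substitute $x+iy=g_T(w)-W_T$. Then $dw=\Upsilon_T(w)^2y^{-2}\,dx\,dy$, and good points satisfy $\Upsilon_T(w)\le(Ky)^{1/L}$. Integrating over those $w\in Q$ which are good at $T$, and using (2.7), we get
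$$\begin{aligned}\int\frac{M_T(w)\,dw}{(|z-w|+\epsilon)^s}&\le2^s\int\Upsilon_T(w)^{-A-s}S_T(w)^b\,dw\\&\le2^s\int_0^1\!\!\int_{\mathbf R}(Ky)^{(d-s)/L}\Big(\frac y{|x+iy|}\Big)^b\frac{dx\,dy}{y^2}\\&=2^s\int_0^1(Ky)^{(d-s)/L}\,\frac{dy}y\int_{\mathbf R}\frac{dx}{(1+x^2)^{b/2}}.\end{aligned}$$
This is a finite deterministic constant, since $s<d$ and $b>1$. Finally, $\mathbf E[f_\epsilon(z)]\le M_0(z)\lesssim1$ by (2.9). ∎

For (3.3) we need two lemmas. The first says that the truncation removes little mass. The second says that balanced paths have a definite chance to meet.

**Lemma 3.4.** *Uniformly in $z\in Q$ and $r=2^{-n}$ with $n\ge2$,*
$$\mathbf P^\star_r[z\text{ is not good at }\tau_r]\lesssim K^{-\beta}.$$

*Proof.* Under $\mathbf P^\star_r$, almost surely $\tau_r$ is finite and $z\in H_{\tau_r}$. Write $\tau(k)=\tau_{2^{-k}}$.

Suppose that $KY_t<\Upsilon_t^L$ for some $t\le\tau(n)$. Take the least $k\in\{2,\dots,n\}$ with $t\le\tau(k)$. Then $\Upsilon_t\le2^{2-k}$, by (2.5) if $k>2$ and because $\Upsilon_t\le1$ if $k=2$. As $Y$ is decreasing, the event
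$$E_k=\{Y_{\tau(k)}\le2^{(2-k)L}/K\}$$
occurs. On $E_k$, at time $\tau(k)$, we have $\Upsilon\ge2^{-k-1}$ and hence
$$M=M^{(q/2)}\,\Phi^{q/2}\,\Upsilon^{a-A}\,Y^\beta\lesssim K^{-\beta}2^{-k}M^{(q/2)}.$$
By (2.8) and Lemma 2.1, $\mathbf P^\star_r[E_k]\lesssim K^{-\beta}2^{-k}$. Now sum over $k$. ∎

**Lemma 3.5.** *For each $\delta>0$ there is $c=c(\delta,\kappa,\rho)>0$ with the following property. Let $\sigma$ be a stopping pair. On the event that $\sigma$ is finite, $z\in H_\sigma$ and $S^1_\sigma\wedge S^2_\sigma\ge\delta$, there are a move from $\sigma$ to some $\sigma'$ and an event $F\in\mathcal F_{\sigma'}$ with $\mathbf P[F\mid\mathcal F_\sigma]\ge c$, such that on $F$:*

*(i) the moving tip lies on the part of the other path drawn so far;*

*(ii) $z\in H_{\sigma'}$, $\Upsilon_{\sigma'}\ge\Upsilon_\sigma/2$ and $\Phi_{\sigma'}\ge c$.*

*Proof.* Map out by $g_\sigma$ and rescale so that $Y=1$. Put $\ell=2/\delta$. The three marked points lie within $\ell/2$ of the image of $z$.

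Move the path whose tip is nearer to $V$. Let $X$ and $D$ be the distances from $V$ to the moving tip and to the other tip, so that $X_0\le D_0\le\ell$. If $X_0=0$, take $\sigma'=\sigma$. Otherwise, until the first zero $u_0$ of $X$, (2.1) gives
$$dX=\sqrt\kappa\,dB+\Big(\frac{\rho+2}X+\frac2{X+D}\Big)du,\qquad dD=\Big(\frac2{X+D}-\frac2X\Big)du$$
for a Brownian motion $B$. End the move at time $u_0\wedge\frac18$, and let
$$F=\Big\{u_0\le\tfrac18,\quad\sup_{u\le u_0}X_u\le2D_0,\quad\int_0^{u_0}\frac{2\,du}{X_u}\le\frac{D_0}2\Big\}.$$

On $F$, (i) holds because $X$ has reached $0$. By (2.3), $Y^2$ stays at least $\frac12$ and $\Upsilon$ drops by at most a factor of $2$. The point $V$ moves by at most $\ell/2$, the image of $z$ moves by at most $1$, and $D$ decreases. So both sines are bounded below at time $\sigma'$, and (2.2) gives (ii).

It remains to bound $\mathbf P[F]$ from below. Scaling the marked points up only makes the time constraint harder, so we may assume $D_0=\ell$. Until $\int2\,du/X$ reaches $\ell/2$ we have $D\ge\ell/2$, so the drift $2/(X+D)$ is at most $4/\ell$. Let $\mathbf Q$ be the law with this drift removed. Girsanov's theorem and the Cauchy–Schwarz inequality give $\mathbf P[F]\gtrsim\mathbf Q[F]^2$.

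Under $\mathbf Q$, the process $X/\sqrt\kappa$ is a Bessel process of dimension $1+2(\rho+2)/\kappa\in(1,2)$. It hits $0$, and $\int_0^{u_0}du/X$ is finite. By scaling, $\mathbf Q[F]$ is smallest when $X_0=\ell$. In that case it is positive. Indeed, from a low enough level the constraints hold with probability close to $1$, with room to spare. With positive probability, $X$ first descends to that level along a nearly linear path in as short a time as we wish. ∎

*Proof of (3.3).* Choose $r=2^{-n}$ with $4r<\epsilon^2/(4K^{1/L})$. Let $G$ be the event that $z$ is good at $\tau_r$. Apply Lemma 3.1 with $R=\epsilon$ and $\phi\equiv\delta:=1/(4\sqrt L)$. On $G$, (3.1) gives
$$\Upsilon_t\ge\frac\epsilon2\,Y_t^{1/(2L)}\ge\frac\epsilon2\,K^{-1/(2L)}\,\Upsilon_t^{1/2},$$
so $\Upsilon_t>4r$ and $t=\sigma$. Thus $G$ is contained in the event
$$E=\{\sigma\text{ is finite},\ \Upsilon_\sigma>4r\}\in\mathcal F_\sigma.$$

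On $E$, make the move of Lemma 3.5. Its constant $c$ does not depend on $K$ or $\epsilon$. On $E\cap F$ we have $M_{\sigma'}\ge c^qM_\sigma$. We also have $\Upsilon_{\sigma'}>2r$, so $\sigma'\le\tau_r$ by (2.5). Applying (2.8) at $\sigma'$ and at $\sigma$ gives
$$\mathbf P^\star_r[E\cap F]\ge c^{q+1}\,\mathbf P^\star_r[E]\ge c^{q+1}\,\mathbf P^\star_r[G].$$

On $E\cap F$ there is a meeting time $t\le\sigma'$ with $t_j=\sigma'_j\ge\tau^j_\epsilon$, where $\eta_j$ is the path that moved. Hence $T_z\le\tau_r$. Using (2.8) once more,
$$\frac{\mathbf E[f_\epsilon(z)]}{M_0(z)}\ge\mathbf P^\star_r[G,\ T_z\le\tau_r]\ge c^{q+1}\mathbf P^\star_r[G]-\mathbf P^\star_r[G^c].$$
By Lemma 3.4, the right side is at least $c^{q+1}/2$ when $K$ is large. Since $M_0\gtrsim1$ on $Q$, this proves (3.3). ∎

*Proof of Theorem 1.3.* **Step 1: a Frostman measure.** Fix $s\in(0,d)$. Since $Q$ is bounded, (3.2) also bounds $\mathbf E[\mu_\epsilon(Q)^2]$. By Proposition 3.3 and the Paley–Zygmund and Markov inequalities, there is $c>0$ such that, for every $\epsilon$, with probability at least $c$,
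$$c\le\mu_\epsilon(Q)\le1/c\qquad\text{and}\qquad\iint(|z-w|+\epsilon)^{-s}\,d\mu_\epsilon\,d\mu_\epsilon\le1/c.$$
With probability at least $c$, this holds for infinitely many $\epsilon$ of the form $1/n$. A subsequential weak limit $\mu$ is then nonzero and has finite $s$-energy.

To find the support of $\mu$, fix $r\in(0,\frac12)$ and $j\in\{1,2\}$. Let $z\in Q$ satisfy $\operatorname{dist}(z,\eta_j)>r$. If $f_\epsilon(z)>0$, then $\Upsilon_{T_z}(z)\le2\epsilon$. So (2.6) and (2.7) give
$$f_\epsilon(z)\lesssim r^{-b/2}\epsilon^{\,b/2-A},$$
which tends to $0$ uniformly in $z$. Thus $\mu$ is supported on $\eta_1\cap\eta_2$. The energy method [MP10, Theorem 4.27] gives $\dim(\eta_1\cap\eta_2)\ge s$ with positive probability.

**Step 2: the zero–one law.** Let $\Delta_r$ be the dimension of the intersection of the two paths stopped on leaving $B(0,r)$. It increases with $r$, and its law does not depend on $r$. So it is almost surely constant in $r$, and equal to $\dim(\eta_1\cap\eta_2)$. It is therefore measurable with respect to the germ $\sigma$-algebra of $h$ at $0$, which is trivial. Step 1 and Proposition 3.2 now give $\Delta_r=d$ for all $r>0$, almost surely.

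**Step 3: general boundary data.** For rational $v>0$, let $T^v$ be the first meeting time whose first coordinate is at least $v$. Work on the event that it is finite and that its meeting point lies in $\mathbf H$. Map out by $g_{T^v}$ and translate the common tip to $0$. By (F4), the new boundary data agree with the standard ones near $0$. So (F2) applies, for all large $k$, to
$$U_k=\{z\in\mathbf H:|z|<k,\ \operatorname{Im}z>1/k\}\cup\big(\mathbf H\cap B(0,2/k)\big).$$
By Step 2, the new paths stopped on leaving $U_k$ intersect in a set of dimension $d$. This set also has dimension $d$ in every neighbourhood of $0$. Almost surely, these statements hold for all such $v$ and $k$.

Now let $t$ be any meeting time with meeting point $x\in\mathbf H$. As $v\uparrow t_1$, we have $T^v\le t$ and $T^v\to t$, because the paths are simple. For $v$ close to $t_1$, the two arcs from time $T^v$ to time $t$ avoid $\mathbf R$. Apart from their starting point, they also avoid the earlier parts of the paths. Their images therefore lie in $U_k\cup\{0\}$ for large $k$.

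So countably many sets of dimension $d$ cover $\eta_1\cap\eta_2\cap\mathbf H$. Moreover, any open $U\ni x$ contains the meeting point at $T^v$ when $v$ is close to $t_1$. Hence $\dim(\eta_1\cap\eta_2\cap U)=d$. ∎

**Remark 3.6.** The same argument gives Beffara's lower bound $1+\kappa/8$ [Bef08] for a single $\mathrm{SLE}_\kappa$ with $\kappa<4$. Take $\Phi=S$. In the proof of Lemma 2.1, the term $4+\rho$ becomes $2$. This gives $q=b=8/\kappa-1>1$ and $A=1-\kappa/8$, with the same formulas for $a(p)$ and $\beta(p)$. Take $T_z=\tau_\epsilon$ with $\epsilon$ dyadic. The proof of (3.2) is unchanged, (3.3) is immediate from Lemma 3.4, and the limit measure clearly lies on the path. Step 2 then applies to every initial segment. By absolute continuity, every flow line has dimension at least $1+\kappa/8$ along each of its arcs in $\mathbf H$.

## 4 Proofs of Theorems 1.1 and 1.2

We use the following forms of duality and reversibility. Statements (D1)–(D3) are from [MS16a, Theorem 1.4 and Section 7.4] (see also [MS16c, Sections 2 and 3]). Statement (D4) is [MS16b, Theorem 1.1]. Unless stated otherwise, $\kappa'\in(4,8)$ and force points are adjacent to the starting point.

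**(D1)** Let $\eta'$ be an $\mathrm{SLE}_{\kappa'}(\rho';0)$ in $\mathbf H$ from $0$ to $\infty$, with $\rho'\ge\frac{\kappa'}2-4$. Its right boundary $\eta_R$ is an $\mathrm{SLE}_\kappa(\underline\rho)$ from $\infty$ to $0$. The weight is $\kappa-4$ on the side of $\mathbf R_+$ and $\frac\kappa2-2+\frac\kappa4\rho'$ on the side of $\mathbf R_-$. Also $\eta'\cap\mathbf R_+=\eta_R\cap\mathbf R_+$.

**(D2)** If $\rho'=0$, the left and right boundaries $\eta_L,\eta_R$ are flow lines of one GFF with angle gap $\pi$. The path $\eta'$ traverses the bubbles between them in order. Given $\eta_L$ and $\eta_R$, it is an $\mathrm{SLE}_{\kappa'}(\frac{\kappa'}2-4;\frac{\kappa'}2-4)$ in each bubble, and it fills the boundary of that bubble.

**(D3)** Stop an $\mathrm{SLE}_{\kappa'}(\frac{\kappa'}2-4;\frac{\kappa'}2-4)$ in $\mathbf H$ from $\infty$ to $-1$ when it hits $0$. Its outer boundary is a flow line from $0$, stopped on hitting $(-\infty,-1]$, of a GFF whose boundary value near $0$ is $\lambda(1-\frac\kappa2)$. For $\kappa'\ge8$, the outer boundary of an ordinary $\mathrm{SLE}_{\kappa'}$ stopped on hitting a fixed boundary point is also a flow line.

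**(D4)** For $\rho_1,\rho_2>-2$, the time-reversal of an $\mathrm{SLE}_\kappa(\rho_1;\rho_2)$ is again such a process, with each weight attached to the same boundary arc as before.

*Proof of Theorem 1.2.* Let $\kappa'\in(4,8)$. By (D2), every point of $\eta_L\cap\eta_R\cap\mathbf H$ which is not an endpoint of a bubble is a cut point. A closed bubble contains no cut point other than its endpoints, since its boundary is a Jordan curve filled by $\eta'$. So $\mathcal K$ and $\eta_L\cap\eta_R\cap\mathbf H$ differ by a countable set.

The angle gap $\pi$ gives $\rho=-\kappa/2\in(-2,\frac\kappa2-2)$. The two boundaries therefore meet away from their endpoints, by (F1) and (F3). They do so in $\mathbf H$, because $\eta_R$ avoids $(-\infty,0)$ and $\eta_L$ avoids $(0,\infty)$ by (D1). Theorem 1.3 gives the dimension $3-6/\kappa=3-3\kappa'/8$.

For $\kappa'\ge8$, the closed sets $\eta'[0,t]$ and $\eta'[t,\infty)$ cover $\overline{\mathbf H}$. They share infinitely many points, since no finite set disconnects $\overline{\mathbf H}$. So $\mathcal K=\emptyset$. ∎

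Write $d'$ for the right side of (1.1). For the upper bound, we view double points as conformal images of boundary hitting points, as in [GHM20b]. A first moment estimate then suffices.

**Lemma 4.1.** *For every $\kappa'>4$, almost surely $\dim\mathcal D\le d'$.*

*Proof.* Every double point lies in $\eta'[0,v]\cap\eta'[v,\infty)$ for some rational $v>0$. By scaling, take $v=1$. Let $f$ be the inverse of the centred Loewner map at time $1$. It is continuous on $\overline{\mathbf H}$ [RS05, LSW04]. The set in question lies in $f(\Lambda)$, where $\Lambda$ is the intersection of $\mathbf R$ with an $\mathrm{SLE}_{\kappa'}$ independent of $f$.

Fix a compact dyadic interval $J\subset\mathbf R\setminus\{0\}$. The explicit formula for hitting an interval [RS05, AS08] gives
$$\mathbf P[\Lambda\cap I\ne\emptyset]\lesssim|I|^\alpha\quad\text{for intervals }I\subseteq J,\qquad\alpha=\max(8/\kappa'-1,\,0).$$

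For $r>0$ put $\zeta=\kappa'r^2/8$ and $\nu=r(1+\kappa'/4)-\zeta$. Consider the reverse flow $dZ=-2\,du/Z-\sqrt{\kappa'}\,dB$ with $Z_0(z)=z$. The map $Z_1$ has the law of $f$, and $|Z'|^\nu|Z|^r(\operatorname{Im}Z)^{-\zeta}$ is a positive local martingale [RS05, Section 3; Law07]. Since $(\operatorname{Im}f(z))^2\le(\operatorname{Im}z)^2+4$, for bounded $z$ we obtain
$$\mathbf E\big[|f'(z)|^\nu|f(z)|^r\big]\lesssim(\operatorname{Im}z)^{-\zeta}.$$

The concave quadratic $e(r)=\alpha-1+\nu-\zeta$ has two distinct roots. The smaller is $r_0=\min(1-4/\kappa',\,4/\kappa')$, and at $r_0$ we have $\nu=d'$. Take $r$ slightly above $r_0$, so that $e(r)>0$, and take $0<\epsilon<e(r)/\nu$.

For a dyadic interval $I\subseteq J$, let $z_I$ be the point at height $|I|$ above its centre. Put $R_I=|I|^{1-\epsilon}|f'(z_I)|$. By independence,
$$\mathbf E\sum_{I\cap\Lambda\ne\emptyset}R_I^\nu\,|f(z_I)|^r\lesssim\sum_n2^{-n(e(r)-\epsilon\nu)}<\infty.$$
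For $\delta>0$, let $\mathcal I_\delta$ consist of those $I$ which meet $\Lambda$ and satisfy $|f(z_I)|>\delta$. Then $\sum_{I\in\mathcal I_\delta}R_I^\nu<\infty$ almost surely.

Let $x\in\Lambda\cap J$ with $|f(x)|>\delta$, and let $I_n\ni x$ be dyadic of length $2^{-n}$. For large $n$ we have $I_n\in\mathcal I_\delta$, so $R_{I_n}\to0$. Hence $R_{I_n}=\max_{k\ge n}R_{I_k}$ for infinitely many $n$. For these $n$, Koebe's distortion theorem gives
$$|f(x)-f(z_{I_n})|\lesssim\sum_{k\ge n}2^{-\epsilon k}R_{I_k}\lesssim R_{I_n}.$$
So, for a constant $C$, the point $f(x)$ lies in infinitely many of the balls $B(f(z_I),CR_I)$ with $I\in\mathcal I_\delta$. The set of such points has zero $\nu$-dimensional Hausdorff measure. Take the union over countably many $J$ and $\delta$, and let $r\downarrow r_0$. ∎

**Lemma 4.2.** *Let $\kappa'\in(4,8)$. The interior double points of an $\mathrm{SLE}_{\kappa'}(\frac{\kappa'}2-4;\frac{\kappa'}2-4)$ process $\eta'$ almost surely have dimension at least $d'$.*

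*Proof.* Use the coordinates of (D3). Let $\gamma$ be the outer boundary when $\eta'$ hits $0$, and let $D$ be the component of $\mathbf H\setminus\gamma$ with $-1$ on its boundary. Let $\psi:\mathbf H\to D$ be a conformal map, determined by $\gamma$, with $\psi(0)=0$ and $\psi(\infty)=-1$. It sends an initial interval of $\mathbf R_+$ onto $\gamma$.

Condition on $\gamma$. Call a random path $\omega$ from $0$ in $\overline{\mathbf H}$ *large* if, almost surely,
$$\dim\big(\psi(\omega\cap(0,x))\cap\mathbf H\big)\ge d'\qquad\text{for all }x>0.$$
Each path considered below hits $(0,\infty)$ at arbitrarily small times, and visits points of $(0,\infty)$ in increasing order. So largeness depends only on an arbitrarily short initial segment. By Girsanov's theorem, it is unaffected by force points away from $0$, or by a change of target [SW05].

Let $\xi$ be the flow line from $0$ of the field in (D3) with angle $\lambda(\kappa-2)/\chi$. The pair $(\xi,\gamma)$ has $\rho=\kappa-4\in(-2,\frac\kappa2-2)$, and for this value $2-A=d'$. Reading off the boundary data, $\psi^{-1}(\xi)$ starts as an $\mathrm{SLE}_\kappa(-\frac\kappa2;\kappa-4)$ with further force points away from $0$. In particular, $\xi$ meets $\gamma$ arbitrarily near $0$.

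These meeting points lie in $\mathbf H$, because $\gamma$ has weight $\frac\kappa2-2$ on its left and, unconditionally, $\xi$ has weight $\frac\kappa2-2$ on its right. By Theorem 1.3, $\psi^{-1}(\xi)$ is large. Hence so is an $\mathrm{SLE}_\kappa(-\frac\kappa2;\kappa-4)$ from $0$ to $\infty$.

Apply (D1) with $\rho'=\frac{\kappa'}2-4$, for which $\frac\kappa2-2+\frac\kappa4\rho'=-\frac\kappa2$, and then apply (D4). The intersection of the last process with $\mathbf R_+$ thus has the same law as that of an $\mathrm{SLE}_{\kappa'}(\frac{\kappa'}2-4;0)$. So the latter is large too.

By the Markov property, the image under $\psi^{-1}$ of the remainder of $\eta'$ is such a process, with one more force point at the far end of $\psi^{-1}(\gamma)$. It is therefore large. Every point of $\gamma\cap\mathbf H$ hit by the remainder of $\eta'$ is a double point. ∎

*Proof of Theorem 1.1.* The upper bound is Lemma 4.1. For $\kappa'\in(4,8)$, the lower bound follows by applying Lemma 4.2 in a bubble of (D2), since conformal maps preserve the dimension of interior sets.

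For $\kappa'\ge8$, stop $\eta'$ when it hits $1$. By (D3) and Remark 3.6, its outer boundary has dimension at least $1+\kappa/8=1+2/\kappa'$. The rest of $\eta'$ fills the closure of the remaining domain. So every point of this boundary other than $1$ is a double point. ∎
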